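# The Popa–Vaes optimal paving bound holds exactly when the normaliser has no triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa and Vaes conjectured that every self-adjoint contraction with zero expectation onto a maximal abelian subalgebra (MASA) can be paved by $n$ projections, in the ultrapower, down to norm $2\sqrt{n-1}/n$. We disprove this for every $n\ge3$, already for finite matrices. We also determine the MASAs of II₁ factors for which it holds. The optimal paving constant is always at least $2\sqrt{n-1}/n$, which answers a second question of Popa and Vaes. For $n\ge 3$, equality holds if and only if the normalising groupoid does not connect three mutually orthogonal nonzero projections.

## 1. Introduction

Let $A$ be a MASA in a II₁ factor $M$, and let $\omega$ be a free ultrafilter on $\mathbb N$. A *partition* is a family of projections with sum $1$. Following [PV2], put
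$$
\varepsilon_n(A\subset M)=\sup_x\ \inf_{p^1,\dots,p^n}\Big\|\sum_{i=1}^n p^ixp^i\Big\|,
\qquad b_n=\frac{2\sqrt{n-1}}n .
$$
Here $x$ ranges over the self-adjoint contractions of $M^\omega$ with $E_{A^\omega}(x)=0$, and $(p^i)$ ranges over the partitions in $A^\omega$. Define $\varepsilon_n^{\rm mat}$ in the same way, using finite complex Hermitian contractions with zero diagonal and partitions into diagonal projections. This is the optimal constant in the classical Kadison–Singer paving problem.

Popa and Vaes posed two problems [PV2, Introduction and Remark 4.2].

* **Optimal paving conjecture.** The paving constant equals $b_n$. In particular, $\varepsilon_n^{\rm mat}\le b_n$ and $\varepsilon_n(A\subset M)\le b_n$. They single out the classical case as particularly interesting.
* **Lower bound question.** Is $b_n$ a lower bound, for matrices and for every MASA in a II₁ factor? They leave this open even for singular MASAs.

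### Best previous results

For matrices, Casazza, Edidin, Kalra and Paulsen [CEKP] proved $\varepsilon_n^{\rm mat}\ge n^{-1/2}$ and $\varepsilon_2^{\rm mat}=1$. Marcus, Spielman and Srivastava [MSS] proved $\varepsilon_n^{\rm mat}=O(n^{-1/4})$, and Ravichandran and Srivastava [RS] improved this to $O(n^{-1/2})$. For the largest eigenvalue alone, Leake and Ravichandran [LR] obtained $(2+o(1))n^{-1/2}$, in agreement with the conjecture.

For II₁ factors, Popa and Vaes [PV1] proved the general lower bound $n^{-1/2}$. Building on [P], they proved $\varepsilon_n\le b_n$ for singular MASAs, with equality in some examples [PV2]. A recent preprint of OpenAI [O] proves their earlier, order-of-magnitude conjecture for all MASAs, with $5\times10^8\varepsilon^{-2}$ projections for error $\varepsilon$. To my knowledge, the two sharp problems above have remained open.

### New results

**Theorem A.** There is an absolute constant $C$ such that $\varepsilon_n^{\rm mat}\ge b_n+n^{-C}$ for every $n\ge3$. Thus the optimal paving conjecture is false for every $n\geq 3$.

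The *normalising groupoid* $\mathcal G(A)$ consists of the partial isometries $v\in M$ with $v^*v,vv^*\in A$ and $vAv^*=Avv^*$. We say that $A$ *has a triangle* if there are mutually orthogonal nonzero projections $e_1,e_2,e_3\in A$ and $v_2,v_3\in\mathcal G(A)$ with $v_k^*v_k=e_1$ and $v_kv_k^*=e_k$.

**Theorem B.** Let $A$ be any MASA in any II₁ factor $M$.

1. $\varepsilon_n(A\subset M)\ge b_n$ for all $n\ge2$.
2. If $A$ has no triangle, then $\varepsilon_n(A\subset M)=b_n$ for all $n\ge2$.
3. If $A$ has a triangle, then $\varepsilon_n(A\subset M)\ge b_n+n^{-C}$ for all $n\ge3$.

A singular MASA has no triangle, since $v_2+v_2^*+1-e_1-e_2$ would be a normalising unitary outside $A$. If the normaliser generates a factor, then projections of $A$ with equal trace are connected by $\mathcal G(A)$ [JP]. So every singular MASA has constant exactly $b_n$, while the conjecture fails for every Cartan or semi-regular MASA.

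The gap $n^{-C}$ is small. We do not decide whether $\sqrt n\,\varepsilon_n^{\rm mat}\to2$.

### Method

The form of Theorem B follows an idea of Seiller's [S]: the normalising groupoid decides which finite configurations can be realised over a MASA, so Dixmier's classification becomes a classification of expressive power. In [S] the configurations are proofs, and they interact through the execution formula and a determinant.

Our configuration is a $3\times3$ matrix $a$. It interacts with one class of a partition, encoded by a diagonal matrix $\xi$, through the matrix $(1-\xi a)^{-1}\xi$, which resembles the execution formula, and the determinant $\det(1-\xi a)$. On two points this determinant is unchanged by $a\mapsto-a$. On three points it changes, and the two ends of the spectrum impose incompatible conditions.

Section 2 proves this incompatibility, and Sections 3–5 turn it into a norm gap. Section 6 treats the two-point case. Amplifying the effect of a triangle is similar in spirit to Xu's counterexample to the Bilu–Linial signing conjecture [X], although the constructions differ.

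**Notation.** Put $\kappa=\sqrt{n-1}$ and $b=b_n=2\kappa/n$, so that $\kappa-b=\kappa(n-2)/n$. We write $O^*(r)$ for a quantity of absolute value at most $n^{C'}r$, where $C'$ is an absolute constant. The diagonal subalgebra of $M_N=M_N(\mathbb C)$ is $D_N$. All conditional expectations preserve the trace.

## 2. An obstruction on three points

Let $n\ge3$. A *pattern* is a matrix
$$\xi=\operatorname{diag}(\xi_1,\xi_2,\xi_3)=\kappa P-\kappa^{-1}(1-P),$$
where $P\in D_3$ is a projection. Every pattern satisfies $\xi=\xi^{-1}+\gamma$, where $\gamma=\kappa-\kappa^{-1}$. For a Hermitian $a\in M_3$ with $\|a\|\le1/(2\kappa)$, put
$$T_a(\xi)=(\xi^{-1}-a)^{-1}=(1-\xi a)^{-1}\xi .$$
This matrix is Hermitian and has norm at most $2\kappa$.

**Lemma 2.1.** There are a Hermitian $a\in M_3$ with zero diagonal and $\|a\|\le1/(2\kappa)$, positive matrices $W_\pm$ with $W_++W_-\le\frac14$, and $\sigma>0$ with $1/\sigma=O^*(1)$, such that every pattern satisfies
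$$
\operatorname{Tr}\big(W_+T_a(\xi)\big)+\operatorname{Tr}\big(W_-T_{-a}(\xi)\big)=\tfrac15\operatorname{Tr}\xi+\sigma. \tag{2.1}
$$

*Proof.* Put $\alpha=1/(4\kappa)$ and $a_{12}=a_{23}=a_{31}=\alpha e^{i\pi/12}$. Then $\|a\|\le2\alpha$. Write
$$g=a_{12}a_{23}a_{31}=\alpha^3e^{i\pi/4},\qquad \chi=\xi_1\xi_2\xi_3,\qquad T=T_a(\xi).$$

We have $T=\xi+\xi aT$ and $T\xi=1+Ta+\gamma T$. Since $\operatorname{Tr}a=0$, it follows that
$$\operatorname{Tr}T=\operatorname{Tr}\xi+\operatorname{Tr}(aT\xi)=\operatorname{Tr}\xi+\operatorname{Tr}\big((a^2+\gamma a)T\big).$$
The same computation applies to $-a$, so
$$
\operatorname{Tr}\big((1\mp\gamma a-a^2)T_{\pm a}(\xi)\big)=\operatorname{Tr}\xi. \tag{2.2}
$$
Note that $1\mp\gamma a-a^2=(1\mp\kappa a)(1\pm a/\kappa)\ge\frac38$.

The determinant
$$\Delta=\det(1-\xi a)=1-\alpha^2(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1)-2(\operatorname{Re}g)\chi$$
is real and nonzero. Cramer's rule gives
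$$\Delta T_{11}=\xi_1-\alpha^2\chi,\qquad \Delta\,a_{21}T_{12}=\alpha^2\xi_1\xi_2+\bar g\chi ,$$
together with the cyclic permutations of these identities. In particular,
$$\chi/\Delta=-\operatorname{Im}(a_{21}T_{12})/\operatorname{Im}g.$$
Substituting back expresses each $\xi_k/\Delta$ and each $\xi_k\xi_l/\Delta$ with $k\ne l$ as a real-linear function of $T$. Hence, for each of the seven nonconstant squarefree monomials $m$, there is a Hermitian matrix $Y_m$, independent of $\xi$ and of norm $O^*(1)$, with
$$m(\xi)/\Delta=\operatorname{Tr}(Y_mT). \tag{2.3}$$

Give the eight patterns the product measure in which $\xi_k=\kappa$ with probability $1/n$. Each $\xi_k$ has mean $0$ and variance $1$, so the eight squarefree monomials form an orthonormal basis. The function $(\chi+2\operatorname{Re}g)\Delta$ has mean $-2\operatorname{Re}g+2\operatorname{Re}g=0$. It is therefore a real combination of the seven nonconstant monomials. The coefficients are bounded by its supremum norm, which is $O^*(1)$.

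By (2.3), there is a Hermitian $Y_+$ of norm $O^*(1)$ with
$$\operatorname{Tr}(Y_+T_a(\xi))=\chi+2\operatorname{Re}g .$$
Replacing $a$ by $-a$ replaces $g$ by $-g$. After an overall change of sign, we obtain a Hermitian $Y_-$ of norm $O^*(1)$ with
$$\operatorname{Tr}(Y_-T_{-a}(\xi))=-\chi+2\operatorname{Re}g .$$
Put
$$\mu=\frac1{4\max(1,\|Y_+\|,\|Y_-\|)},\qquad W_\pm=\tfrac1{10}\,(1\mp\gamma a-a^2+\mu Y_\pm).$$
These matrices are positive, and their sum is at most $\frac14$. By (2.2), identity (2.1) holds with $\sigma=\frac25\mu\operatorname{Re}g$. ∎

Let $\mathbf e_1,\dots,\mathbf e_K$ be the standard basis of $\mathbb C^K$. Let $\iota:\mathbb C^3\to\mathbb C^K$ be the inclusion of the first three coordinates.

**Lemma 2.2.** Let $X\in M_K$ be a Hermitian unitary with zero diagonal, such that $a=\iota^*X\iota$ has norm at most $1/(2\kappa)$. Fix $j>3$, and put
$$c_j=\iota^*X\mathbf e_j,\qquad H_0=\operatorname{diag}(b,b,b,\kappa,\dots,\kappa)-X.$$
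For each pattern $\xi$, with projection $P$, there is $\eta=\eta(\xi)\in\mathbb C^K$ of norm $O^*(1)$ such that
$$
(1-P)\iota^*\eta=0,\qquad \eta^*H_0\eta=\eta_j,\qquad
(\kappa-b)\eta_j=1-\frac1n+\frac\kappa n\,c_j^*T_a(\xi)c_j .
$$

*Proof.* Write $T=T_a(\xi)$ and $c=c_j$, and put
$$\eta=(\kappa-X)^{-1}(\mathbf e_j+\iota Tc)=\frac{(\kappa+X)(\mathbf e_j+\iota Tc)}{n-2}.$$
Then $\eta_j=(\kappa+c^*Tc)/(n-2)$. This number is real and satisfies the third identity.

Since $c=(\xi^{-1}-a)Tc$ and $\xi^{-1}+\kappa=(n/\kappa)P$,
$$\iota^*\eta=\frac{c+(\kappa+a)Tc}{n-2}=\frac{PTc}{\kappa-b}.$$
This gives the first identity. Finally,
$$H_0\eta=(\kappa-X)\eta-(\kappa-b)\iota\iota^*\eta=\mathbf e_j+\iota(1-P)Tc,$$
which gives the second. ∎

## 3. A unitary free from all diagonal operators

By [LPS], there are $d_m$-regular graphs on $N_m$ vertices with the following properties. The degrees and girths tend to infinity, and the adjacency matrix has norm at most $2\sqrt{d_m}$ on the orthogonal complement of the constants.

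Let $L_m$ be arbitrary von Neumann algebras with faithful normal tracial states. Form the tracial ultraproducts
$$
\mathcal L=\prod\nolimits_\omega(1\otimes L_m)\ \subset\
\mathcal Q=\prod\nolimits_\omega(D_{N_m}\otimes L_m)\ \subset\
\mathcal M=\prod\nolimits_\omega(M_{N_m}\otimes L_m),
$$
with trace $\tau$. Call $q\in\mathcal Q$ *centred* if $E_{\mathcal L}(q)=0$.

**Lemma 3.1.** There is a unitary $u\in\mathcal M$, commuting with $\mathcal L$, such that
$$E_{\mathcal Q}(u^{k_1}q_1u^{k_2}\cdots q_{r-1}u^{k_r})=0 \tag{3.1}$$
for all $r\ge1$, all nonzero integers $k_i$ and all centred $q_i\in\mathcal Q$.

*Proof.* We use the walk counting of Wigner's moment method, and suppress the index $m$. Let $B_k$ be the matrix counting non-backtracking walks of length $k$. Let $\Pi$ be the rank-one projection onto the constants. The matrices $d^{-1/2}B_1(1-\Pi)$ have norm at most $2$, so they define a self-adjoint $S\in\mathcal M$ commuting with $\mathcal L$.

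Define Chebyshev polynomials by $\Phi_0=1$, $\Phi_1(t)=t$ and $\Phi_{k+1}=t\Phi_k-\Phi_{k-1}$. We claim that
$$\tau\big(\Phi_{k_1}(S)q_1\cdots\Phi_{k_r}(S)q_r\big)=0 \tag{3.2}$$
whenever all $k_i\ge1$, all $q_i\in\mathcal Q$, and $q_1,\dots,q_{r-1}$ are centred. Represent the $q_i$ by uniformly bounded $L_m$-valued functions on the vertices, with mean exactly zero for $i<r$. Implied constants in this proof may depend on the word (3.2), but not on $m$.

We have $B_2=B_1^2-d$ and $B_{k+1}=B_1B_k-(d-1)B_{k-1}$ for $k\ge2$. Hence $d^{-k/2}B_k$ differs from the representative of $\Phi_k(S)$ by a matrix of norm $O(1/d)$ plus $O(d^{k/2})\Pi$. The normalised trace of $\Pi$ is $1/N$. By the girth condition, $N$ grows faster than every fixed power of $d$. Thus, with $2\ell=\sum k_i$, the left side of (3.2) is the ultralimit of
$$\frac1{Nd^{\ell}}\sum\tau\big(q_1(v_1)\cdots q_r(v_r)\big).$$
The sum is over closed walks from $v_0=v_r$ made of $r$ non-backtracking segments, the $i$-th of which has length $k_i$ and ends at $v_i$.

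Once the girth exceeds $2\ell$, each such walk spans a tree with $e\le\ell$ edges. Group the walks by *shape*, that is, up to relabelling the vertices. There are boundedly many shapes. The walks of one shape correspond to the embeddings of its tree in the graph, and there are at most $Nd^e$ of these. So shapes with $e<\ell$ contribute $o(1)$.

If $e=\ell$, every edge is traversed exactly twice. Choose a leaf different from the starting vertex. It is visited exactly once, and the walk backtracks there. It is therefore $v_i$ for exactly one $i$, and $i<r$.

Fix the embedding of the rest of the tree, with the neighbour of this leaf placed at $v$. Summing over the position of the leaf replaces $q_i(v_i)$ by $(B_1q_i)(v)+O(1)$. For each $v$, the rest of the tree has at most $d^{\ell-1}$ embeddings. The contribution of the shape is therefore
$$O\Big(\frac1{Nd}\sum_v\|(B_1q_i)(v)\|_2+\frac1d\Big)=O(d^{-1/2}).$$
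The last step uses Cauchy–Schwarz and the spectral bound, applied to the mean-zero $L^2(L_m)$-valued function $q_i$. This proves (3.2).

In particular $\tau(\Phi_k(S))=0$ for $k\ge1$, so $S$ has the semicircle law. Let $\Psi$ be its distribution function, and put $u=\exp(2\pi i\Psi(S))$. For $k\ne0$, the element $u^k$ is a continuous function of $S$ with trace zero. It is therefore a norm limit of linear combinations of the $\Phi_l(S)$ with $l\ge1$. Since $q_r$ was arbitrary, (3.2) gives (3.1). ∎

Split $\{1,\dots,K\}=I\sqcup J$. Let $U\in M_K(\mathcal M)$ be the diagonal unitary whose $k$-th entry is $1$ for $k\in I$ and $u^k$ for $k\in J$. Put
$$\mathcal B=D_K\otimes\mathcal L,\qquad
\mathcal N=\{\operatorname{diag}(q_k)\in D_K\otimes\mathcal Q:\ q_k\in\mathcal L\text{ for }k\in I\}.$$
Note that $U$ commutes with $\mathcal B$.

**Lemma 3.2.** The algebras $\mathcal N$ and $UM_K(\mathcal Q)U^*$ are free with amalgamation over $\mathcal B$.

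*Proof.* Conjugate by $U^*$. It suffices to show that $E_{\mathcal Q}$ annihilates every entry of $g_1m_1g_2\cdots m_{r-1}g_r$, where $g_l\in U^*\mathcal NU$ and $m_l\in M_K(\mathcal Q)$ have zero expectation onto $\mathcal B$. Such an entry is a sum of words
$$u^{-j_1}q_1u^{j_1}\,(m_1)_{j_1j_2}\,u^{-j_2}q_2u^{j_2}\cdots u^{-j_r}q_ru^{j_r},$$
with $j_l\in J$ and $q_l$ centred.

If $j_l=j_{l+1}$, then $(m_l)_{j_lj_{l+1}}$ is centred. Otherwise, split it into a centred part and a part in $\mathcal L$. The latter commutes with $u$ and can be absorbed into $q_l$, leaving the nonzero power $u^{j_l-j_{l+1}}$. Every resulting word has the form (3.1). ∎

## 4. The universal lower bound

We use Voiculescu's subordination theorem [V, Theorem 3.8] in the following form.

> Let $h,y$ be self-adjoint elements of a tracial von Neumann algebra, free over a von Neumann subalgebra $\mathcal B$. For each $\delta>0$ there is $Z_\delta\in\mathcal B$ such that $E_{W^*(\mathcal B,h)}\big((h+y-i\delta)^{-1}\big)=(h+Z_\delta)^{-1}$.

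If $h+y$ is positive and invertible, then as $\delta\to0$ the left side converges in norm to a positive invertible operator. Hence $Z_\delta$ converges to a self-adjoint $Z\in\mathcal B$, and the identity holds at $\delta=0$.

**Proposition 4.1.** Let $x_0\in M_K(\mathcal Q)$ be self-adjoint, and put $x=Ux_0U^*$. Let $p=\operatorname{diag}(p_k)\in D_K\otimes\mathcal Q$ be a projection with $\|pxp\|<\beta$, and let $\delta>0$. Then there are $t>0$ and self-adjoint $z_j\in\mathcal L$, for $j\in J$, such that
$$H=\operatorname{diag}\big((\beta p_k+t(1-p_k))_{k\in I},\,(z_j)_{j\in J}\big)-x_0$$
is positive and invertible, and
$$\tau\big((z_j-\beta)(H^{-1})_{jj}\big)\le1-\tau(p_j)+\delta\qquad(j\in J). \tag{4.1}$$

*Proof.* Put $y=\beta p+t(1-p)=\operatorname{diag}(y_k)$. The corner $p(\beta-x)p$ is positive and invertible. Its Schur complement in $y-x$ is $t(1-p)$ plus an operator independent of $t$. So $y-x$ is positive and invertible for large $t$, and $R=(y-x)^{-1}$ satisfies
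$$(t-\beta)(1-p)R(1-p)\to1-p\quad\text{in norm as }t\to\infty. \tag{4.2}$$

Write $y=y_I+y_J$ according to the splitting of the indices, and put $h=y_I-x$. Then $h\in UM_K(\mathcal Q)U^*$ and $y_J\in\mathcal N$. Let $E=E_{W^*(\mathcal B,h)}$. By Lemma 3.2 and subordination,
$$R':=E(R)=(h+Z)^{-1}$$
for some self-adjoint $Z=\operatorname{diag}(z_k)\in\mathcal B$.

Apply $E$ to $(h+y_J)R=1$ and compare with $(h+Z)R'=1$. This gives $E(y_JR)=ZR'$. The diagonal matrix units lie in $\mathcal B$, so the rows of $ZR'$ indexed by $I$ vanish. Since $R'$ is invertible, $z_k=0$ for $k\in I$.

For $j\in J$, taking traces gives $\tau(y_jR_{jj})=\tau(z_jR'_{jj})$ and $\tau(R_{jj})=\tau(R'_{jj})$. Therefore
$$\tau\big((z_j-\beta)R'_{jj}\big)=(t-\beta)\,\tau\big((1-p_j)R_{jj}\big).$$
By (4.2), the right side tends to $1-\tau(p_j)$. Finally, $h+Z=UHU^*$, and $u$ commutes with $z_j$. So the left side is the left side of (4.1). ∎

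For $\theta\in[0,1)$, choose a partition $f,s_+,s_-$ in $\prod_\omega(D_{N_m}\otimes1)$ with traces $\theta,\frac{1-\theta}2,\frac{1-\theta}2$. Put $s=s_+-s_-$. These elements are central in $\mathcal Q$, and their expectations onto $\mathcal L$ are scalars. In particular $s$ is centred.

Suppose that $z\in\mathcal L$ is self-adjoint and that $(z-s)(1-f)$ is positive and invertible in $\mathcal Q(1-f)$. Multiplying by $s_+$ and applying $E_{\mathcal L}$ shows that $z-1$ is positive and invertible. Moreover,
$$
\tau\big((1-f)(z-\beta)(z-s)^{-1}\big)=(1-\theta)\,\tau(\varphi_\beta(z)),\qquad
\varphi_\beta(z):=\frac{z(z-\beta)}{z^2-1}. \tag{4.3}
$$
The value $\beta=b$ is distinguished by the identity
$$
\varphi_b(z)=1-\frac1n+\psi(z),\qquad \psi(z):=\frac{(z-\kappa)^2}{n(z^2-1)}. \tag{4.4}
$$
We will use the bounds
$$
\psi(z)\ge\frac{(z-\kappa)^2}{4n^2}\quad(1<z\le2\kappa),\qquad \psi(z)\ge\frac1{4n}\quad(z>2\kappa). \tag{4.5}
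$$

**Proof of Theorem B(1).** For each $m$, choose a partition in $A$ into $N_m$ projections of equal trace, and complete it to a system of matrix units. This identifies $M$ with $M_{N_m}\otimes L_m$ in such a way that $A\subset D_{N_m}\otimes L_m$. Thus $M^\omega=\mathcal M$ and $A^\omega\subset\mathcal Q$.

Take $K=1$, $I=\emptyset$, $\theta=0$ and $x_0=s$. Then $x=usu^*$ is a self-adjoint unitary, and $E_{\mathcal Q}(x)=0$ by (3.1).

Let $\beta<b$. By (4.4) and (4.5),
$$\varphi_\beta(z)=1-\frac1n+\psi(z)+\frac{(b-\beta)z}{z^2-1}\ge1-\frac1n+c\qquad(z>1)$$
for some $c>0$. By (4.1) and (4.3), every projection $p\in\mathcal Q$ with $\|pxp\|<\beta$ has $\tau(p)\le\frac1n-c$. No $n$ such projections sum to $1$. ∎

## 5. A triangle forces a gap

Let $n\ge3$, and take $a,W_\pm,\sigma$ from Lemma 2.1. Define
$$
X_0=\begin{pmatrix}a&W_+^{1/2}&W_-^{1/2}\\ W_+^{1/2}&0&0\\ W_-^{1/2}&0&0\end{pmatrix},\qquad
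X=\begin{pmatrix}X_0&(1-X_0^2)^{1/2}\\(1-X_0^2)^{1/2}&-X_0\end{pmatrix}.
$$
We have $\|X_0\|\le\|a\|+\|W_++W_-\|^{1/2}\le1$. So $X$ is a Hermitian unitary with zero diagonal, of size $K=18$. The vectors $c_j=\iota^*X\mathbf e_j$ satisfy
$$\sum_{j=4}^6c_jc_j^*=W_+,\qquad\sum_{j=7}^9c_jc_j^*=W_-. \tag{5.1}$$

Take $I=\{1,2,3\}$ and $J=\{4,\dots,18\}$, and let $1_J\in D_K$ be the projection onto the coordinates in $J$. For $0<\theta\le\frac1{10}$, put
$$x_0=X\otimes f+1_J\otimes s,\qquad x=Ux_0U^*.$$
Since $fs=0$, the element $x$ is a self-adjoint contraction. Its diagonal entries are $0$ or $u^jsu^{-j}$, so $E_{D_K\otimes\mathcal Q}(x)=0$ by (3.1).

**Proposition 5.1.** There is an absolute constant $C_0$ such that the following holds for $\theta=n^{-C_0}$. Let $p^1,\dots,p^n$ be a partition in $D_K\otimes\mathcal Q$. Suppose that, for each $i$, the entries $p_1^i,p_2^i,p_3^i$ commute. Then
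$$\Big\|\sum_ip^ixp^i\Big\|\ge b+\theta^2 .$$

*Proof.* Let $0<\theta\le\frac1{10}$, and suppose that the norm is less than $\beta=b+\theta^2$. We will show that $\sigma=O^*(\sqrt\theta)$. Note that $1-b\ge1-2\sqrt2/3>\frac1{20}$, so $\beta<1$.

**Step 1: summing over the partition.** Apply Proposition 4.1 to each $p^i$, with $\delta=\theta^2$, to obtain $z_j^i$ and $H^i$. The matrix $H^i(1-f)$ is diagonal, and its $j$-th entry for $j\in J$ is $(z_j^i-s)(1-f)$. So $z_j^i-1$ is positive and invertible, and (4.3) applies.

Put $\tau_f=\theta^{-1}\tau(f\,\cdot\,)$. This is a tracial state on $\mathcal Q$ that agrees with $\tau$ on $\mathcal L$. Define
$$\Lambda_j^i=\tau_f\big((z_j^i-\beta)((H^i)^{-1})_{jj}\big)\ge0 .$$
Then (4.1) reads
$$(1-\theta)\,\tau(\varphi_\beta(z_j^i))+\theta\Lambda_j^i\le1-\tau(p_j^i)+\theta^2 .$$
For $z>1$ we have $z-b>\frac1{20}$, so $\varphi_\beta(z)\ge(1-20\theta^2)\varphi_b(z)$. Using (4.4), we obtain
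$$\tfrac12\tau(\psi(z_j^i))+\theta\big(\Lambda_j^i-1+\tfrac1n\big)\le\tfrac1n-\tau(p_j^i)+21\theta^2 .$$
Sum over $i$. The terms $\frac1n-\tau(p_j^i)$ sum to zero. Since $\psi\ge0$ and $\Lambda_j^i\ge0$, we get, for all $j\in J$,
$$
\sum_i\tau(\psi(z_j^i))\le7n\theta,\qquad
\sum_i\big(\Lambda_j^i-1+\tfrac1n\big)\le21n\theta. \tag{5.2}
$$

**Step 2: a lower bound for $\Lambda_j^i$.** Fix $i$ and omit it from the notation. For $k\in J$, let $r_k\in\mathcal L$ be the spectral projection of $z_k$ for $(1,2\kappa]$. For $k\in I$, put $r_k=1$.

By (4.5) and (5.2), for $k\in J$ both $\|1-r_k\|_2$ and $\|(z_k-\kappa)r_k\|_2$ are $O^*(\sqrt\theta)$. Since $\kappa-b\ge\sqrt2/3$, each of
$$
\|1-r_k\|_2,\qquad\|z_kr_k-\kappa\|_2,\qquad\|(z_k-\beta)^{1/2}r_k-(\kappa-b)^{1/2}\|_2 \tag{5.3}
$$
is $O^*(\sqrt\theta)$. These elements lie in $\mathcal L$, so their $2$-norms are the same for $\tau$ and $\tau_f$.

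Because $p_1,p_2,p_3$ commute, we can substitute $\xi_k=\kappa p_k-\kappa^{-1}(1-p_k)$ into any function of a pattern. Fix $j\in J$. Lemma 2.2 gives a column $\eta=\eta(\xi)\in\mathcal Q^K$ whose entries have operator norm $O^*(1)$, with $p_k\eta_k=\eta_k$ for $k\in I$.

Work in $L^2(\mathcal Q,\tau_f)^K$, on which $x_0$ acts as $X\otimes1$. Let $\nu$ have $j$-th entry $(z_j-\beta)^{1/2}$ and all other entries zero. Put $\zeta=(\kappa-b)^{1/2}(r_k\eta_k)_k$. Positivity of $H$ gives
$$\Lambda_j=\langle H^{-1}\nu,\nu\rangle\ge2\operatorname{Re}\langle\nu,\zeta\rangle-\langle H\zeta,\zeta\rangle .$$
The parameter $t$ does not occur in $\langle H\zeta,\zeta\rangle$, because $(1-p_k)\eta_k=0$ for $k\in I$. By (5.3) and $\beta-b=\theta^2$,
$$
\langle\nu,\zeta\rangle=(\kappa-b)\tau_f(\eta_j)+O^*(\sqrt\theta),\qquad
\langle H\zeta,\zeta\rangle=(\kappa-b)\tau_f(\eta^*H_0\eta)+O^*(\sqrt\theta).
$$
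The identities of Lemma 2.2 now give
$$\Lambda_j\ge1-\frac1n+\frac\kappa n\,\tau_f\big(c_j^*T_a(\xi)c_j\big)-O^*(\sqrt\theta). \tag{5.4}$$

**Step 3: using both ends of the spectrum.** Restore the index $i$. Combine (5.2) with (5.4), sum over $j=4,5,6$, and use (5.1):
$$\sum_i\tau_f\big(\operatorname{Tr}(W_+T_a(\xi^i))\big)\le O^*(\sqrt\theta).$$
The element $-x$ has the same form as $x$, with $-X$ and $-s$ in place of $X$ and $s$. Steps 1 and 2 apply to it with the same partition. Summing this time over $j=7,8,9$ gives
$$\sum_i\tau_f\big(\operatorname{Tr}(W_-T_{-a}(\xi^i))\big)\le O^*(\sqrt\theta).$$
For each $k\in I$ we have $\sum_i\xi_k^i=\kappa-(n-1)/\kappa=0$. So by (2.1), the two left sides add up to $n\sigma$. Thus $\sigma=O^*(\sqrt\theta)$.

Since $1/\sigma=O^*(1)$, this is impossible for $\theta=n^{-C_0}$ when $C_0$ is a sufficiently large absolute constant. ∎

**Proof of Theorem A.** Take $L_m=\mathbb C$. Then $\mathcal Q$ is abelian, so Proposition 5.1 applies to every diagonal partition.

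Represent $x$ by Hermitian contractions $x_m\in M_{KN_m}$. Their diagonal parts $h_m$ satisfy $\delta_m:=\|h_m\|_2^{1/2}\to0$ along $\omega$. Let $e_m$ be the projection onto the coordinates where $|h_m|\le\delta_m$. Then $\tau(1-e_m)\le\delta_m^2$. Therefore the matrices
$$x_m'=(1+\delta_m)^{-1}e_m(x_m-h_m)e_m$$
also represent $x$, and they are Hermitian contractions with zero diagonal.

Optimal pavings of the $x'_m$ define a paving of $x$ with norm at most $\varepsilon_n^{\rm mat}$. Hence $\varepsilon_n^{\rm mat}\ge b+n^{-2C_0}$. ∎

**Proof of Theorem B(3).** Take a triangle $e_1,e_2,e_3,v_2,v_3$, and put $v_1=e_1$. Since $A$ is diffuse, we may shrink the triangle so that $\tau(e_1)\le1/K$. Choose $e_4,\dots,e_K\in A$ with the same trace, so that all the $e_k$ are mutually orthogonal. Put $q=\sum_ke_k$.

For each $m$, split $e_1$ into $N_m$ projections $e_{1,l}\in A$ of equal trace. Complete them to matrix units, so that $e_1Me_1=M_{N_m}\otimes L_m$. For $k>3$, split $e_k$ in the same way. Since $M$ is a factor, there is a partial isometry $v_k$ from $e_1$ to $e_k$, depending on $m$, that matches the two splittings. Now $v_ke_{1,l}v_k^*\in A$ for all $k$ and $l$.

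The isomorphism
$$qMq\to M_K(M_{N_m}\otimes L_m),\qquad y\mapsto(v_k^*yv_{k'})_{k,k'},$$
therefore maps $Aq$ into $D_K\otimes D_{N_m}\otimes L_m$. Since $v_2,v_3\in\mathcal G(A)$, the first three diagonal entries of every element of $Aq$ lie in the abelian algebra $Ae_1$.

In the ultraproduct, $x$ becomes an element of $qM^\omega q$ with $E_{A^\omega}(x)=0$. Every partition in $A^\omega$, cut down by $q$, satisfies the hypothesis of Proposition 5.1. ∎

## 6. MASAs without a triangle

### Reduction to two points

**Lemma 6.1.** If $A\subset M$ has no triangle, then it is isomorphic to a corner of $D_2\otimes A_0\subset M_2(M_0)$ by a projection in $D_2\otimes A_0$, where $A_0$ is a singular MASA in a II₁ factor $M_0$.

*Proof.* Take a maximal family of nonzero elements of $\mathcal G(A)$ whose initial and final projections are all mutually orthogonal. Its sum $v$ lies in $\mathcal G(A)$. Put $e=1-v^*v$, so that $vv^*\le e$. Put $A_0=Ae$ and $M_0=eMe$.

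Suppose that a unitary $w\in M_0\setminus A_0$ normalises $A_0$. It induces a nontrivial automorphism of $A_0$, so there is a nonzero projection $g\in A_0$ orthogonal to $g'=wgw^*$. After shrinking $g$, each of $g,g'$ is either under $vv^*$ or orthogonal to it.

If both are orthogonal to $vv^*$, then $wg$ contradicts maximality. If, say, $g\le vv^*$, then $g,g',v^*gv$ form a triangle. Hence $A_0$ is singular.

The column $V=\binom ev$ satisfies $V^*V=1$ and $VV^*=\operatorname{diag}(e,vv^*)$. The required isomorphism is $y\mapsto VyV^*$. ∎

Paving bounds pass to such corners, and $b_2=1$. By Theorem B(1), it remains to prove that
$$\varepsilon_n(D_2\otimes A_0\subset M_2(M_0))\le b\qquad(n\ge3).$$
Fix a self-adjoint contraction $x\in M_2(M_0^\omega)$ with zero expectation onto $D_2\otimes A_0^\omega$.

### An independent variable

We use Popa's theorem [P, Theorem 4.1(a)], as stated in the proof of [PV2, Theorem 4.1].

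> Let $A_0$ be a singular MASA in a II₁ factor $M_0$, and let $\mathcal X\subset M_0^\omega\ominus A_0^\omega$ be countable. There is a diffuse von Neumann subalgebra $B_0\subset A_0^\omega$ such that $\tau(y_0v_1y_1\cdots v_ky_k)=0$ whenever $k\ge1$, $v_i\in B_0\ominus\mathbb C$, $y_1,\dots,y_{k-1}\in\mathcal X$ and $y_0,y_k\in\mathcal X\cup\{1\}$.

Choose a unitary $w\in M_0$ exchanging two complementary projections of $A_0$ of trace $\frac12$. Then $E_{A_0}(w)=0$. Choose a separable von Neumann subalgebra $\mathcal P\subset M_0^\omega$ that contains $w$ and the entries of $x$, and is invariant under $E_{A_0^\omega}$. Put $\mathcal C=\mathcal P\cap A_0^\omega$.

Apply Popa's theorem to a countable $2$-norm dense subset of the unit ball of $\mathcal P\ominus\mathcal C$. By continuity, its conclusion holds for all letters in $\mathcal P\ominus\mathcal C$. After shrinking $B_0$, we may assume that $B_0=L^\infty[0,1]$ with Lebesgue measure.

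For $c\in\mathcal C$ and $v\in B_0\ominus\mathbb C$, we have $\tau(vc)=\tau(w^*v\,cw)=0$. Hence $\mathcal C\vee B_0=\mathcal C\,\bar\otimes\,B_0$, with the product trace.

The elements $cv$ span a dense subspace of $(\mathcal C\,\bar\otimes\,B_0)\ominus\mathcal C$. In an alternating word, factors from $\mathcal C$ commute with $B_0$ and can be absorbed into the letters from $\mathcal P\ominus\mathcal C$. So the vanishing of the traces above says that $\mathcal P$ and $\mathcal C\,\bar\otimes\,B_0$ are free over $\mathcal C$. Taking matrix entries, we find that
$$\mathcal R_1=M_2(\mathcal C\,\bar\otimes\,B_0)\quad\text{and}\quad\mathcal R_2=M_2(\mathcal P)$$
are free over $\mathcal D=M_2(\mathcal C)$. Write $E=E_{\mathcal D}$.

### The partition

Write $\mathcal C=L^\infty(\Omega)$ and
$$a=E(x)=\begin{pmatrix}0&\alpha\\\bar\alpha&0\end{pmatrix},\qquad r=|\alpha|\le1,\qquad
\rho=\frac{\max(0,\,1-\kappa^2r^2)}{n^2}.$$
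At each point of $\Omega$, choose a random pair of colours in $\{1,\dots,n\}^2$. Give each equal pair probability $\rho$, and each unequal pair probability $(\frac1n-\rho)/(n-1)$. Realise this choice measurably by cutting $[0,1]$ into $n^2$ consecutive intervals.

Let $p^i\in D_2\otimes\mathcal C\,\bar\otimes\,B_0$ be the projection onto the coordinates with colour $i$. The $p^i$ form a partition in $D_2\otimes A_0^\omega$. Fix $p=p^i$. Pointwise on $\Omega$, it equals $1$ with probability $\rho$, and equals each rank-one diagonal projection with probability $\frac1n-\rho$.

Put $F=(n-2)(\kappa+a)^{-1}$, a positive invertible element of $\mathcal D$. Since $x^2\le1$,
$$E\big((\kappa-x)^{-1}\big)\le\frac{E(\kappa+x)}{\kappa^2-1}=F^{-1}. \tag{6.1}$$

Put $\Gamma=b-\kappa+F$ and $d=\kappa(1+r^2)/n$. Using $a^2=r^2$, one computes
$$\Gamma=\frac{n-2}{\kappa^2-r^2}\,(d-a),\qquad d^2-r^2=\frac{(1-\kappa^2r^2)(\kappa^2-r^2)}{n^2}.$$
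We have $d>0$, and $d>r$ wherever $\rho>0$. So, almost everywhere, $p\Gamma p$ is positive definite on the range of $p$. Let $G$ be the average over $[0,1]$ of its inverse on that range, extended by zero. Then
$$(n-2)G=(\kappa^2-r^2)\Big(\frac{1/n-\rho}{d}+\rho\,\frac{d+a}{d^2-r^2}\Big),$$
where the last term is omitted if $\rho=0$.

* If $\kappa r<1$, then $\frac1n-\rho=\kappa d/n$. So $(n-2)G=\kappa(\kappa^2-r^2)/n+d+a=\kappa+a$.
* If $\kappa r\ge1$, then $\kappa+r\le\kappa(1+r^2)$. So $(n-2)G=\dfrac{\kappa^2-r^2}{\kappa(1+r^2)}\le\kappa-r\le\kappa+a$.

In both cases $G\le F^{-1}$. For $\delta>0$, the element $h=p(\Gamma+\delta)p$ is positive and invertible in $p\mathcal R_1p$. Its inverse in this corner satisfies
$$E(h^{-1})\le G\le F^{-1}. \tag{6.2}$$

### The norm estimate

The following argument is a version of the Haagerup–Lehner method for norms of free operators; see [Le].

By freeness,
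$$L^2(\mathcal R_1\vee\mathcal R_2)=L^2(\mathcal D)\oplus\mathcal H_1\oplus\mathcal H_2,$$
where $\mathcal H_k$ is the closed span of the reduced words beginning with a letter from $\mathcal R_k\ominus\mathcal D$. Let $\Pi_k$ be the projection onto $\mathcal H_k^\perp$. These projections commute with the left action of $\mathcal D$, and they satisfy
$$\Pi_1+\Pi_2\ge1,\qquad\Pi_ky\Pi_k=E(y)\Pi_k\quad(y\in\mathcal R_k).$$

By (6.2),
$$\|h^{-1/2}F^{1/2}\Pi_1\|^2=\|F^{1/2}E(h^{-1})F^{1/2}\Pi_1\|\le1 .$$
Multiplying this contraction by its adjoint in the other order gives $h^{-1/2}F\Pi_1h^{-1/2}\le p$. Hence $pF\Pi_1p\le h$. In the same way, (6.1) gives $F\Pi_2\le\kappa-x$. Therefore
$$pFp\le pF(\Pi_1+\Pi_2)p\le h+p(\kappa-x)p=p(F+b+\delta-x)p .$$
Letting $\delta\to0$, we obtain $pxp\le bp$.

The partition depends on $a$ only through $r=|\alpha|$. So the same argument applies to $-x$ with the same partition. Hence $\|p^ixp^i\|\le b$ for every $i$, which completes the proof of Theorem B(2). ∎
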